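# A short proof that finite polytopes have finite regular covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monson and Schulte proved that every finite abstract polytope has a finite regular cover, and that isomorphic regular $k$-faces can be preserved in the cover. We prove their full theorem by writing down the group of the cover, in one formula, inside a direct power of the monodromy group. No polytope extensions, wreath products or quotient criterion are needed. For a polytope with $f$ flags, the resulting cover has at most $(f!)^3$ flags, whatever the rank.

## 1. Introduction

A *string group generated by involutions* (*sggi*) is a group $G=\langle g_0,\dots,g_{n-1}\rangle$ with specified generators of order 2 such that $g_ig_j=g_jg_i$ whenever $|i-j|\ge 2$. Write
$$G_I=\langle g_i: i\in I\rangle,\qquad G_{<m}=\langle g_0,\dots,g_{m-1}\rangle .$$
An sggi is a *string C-group* if it satisfies the *intersection condition* $G_I\cap G_J=G_{I\cap J}$ for all $I,J\subseteq\{0,\dots,n-1\}$.

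One sggi *covers* another if some homomorphism sends the generators of the first to those of the second, in order. Isomorphisms of sggi's are understood in the same way. A *covering* of abstract $n$-polytopes is a surjection that preserves order, rank and adjacency of flags.

**Theorem** (Monson and Schulte [7, §3]).

**(a)** *Every finite sggi is covered by a finite string C-group.*

**(b)** *Every finite $n$-polytope $\mathcal Q$ is covered by a finite regular $n$-polytope $\mathcal R$. If all $k$-faces of $\mathcal Q$ are isomorphic to a regular $k$-polytope $\mathcal K$, then $\mathcal R$ may be chosen with its $k$-faces isomorphic to $\mathcal K$.*

### Previous work

The proof in [7] is the only proof of the full theorem that I know of, and the later surveys [2, 9] quote the result from there. It builds the cover one rank at a time, from three ingredients.

1. An extension theorem makes each finite regular polytope the facet of another. It uses the dual of the $2^{\mathcal K}$ construction, whose group is a wreath product [4, Theorem 8C2 and Lemma 8B5].
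2. This wreath product is mixed with a subgroup of $G$, and the quotient criterion [4, Theorem 2E17] shows that the result is a string C-group.
3. Results on monodromy groups from [6] then give (b).

In a different setting, Otto [8, Lemma 3.5] and Auinger, Bitterlich and Otto [1, §3] obtain the intersection condition in finite *retractable* groups. These are groups in which sending any set of generators to $1$, and fixing the others, defines an endomorphism. Their idea can be adapted to prove (a), but a retractable cover cannot in general satisfy the second assertion of (b). Indeed, sending $g_1$ to $1$ in the relation $(g_0g_1)^3=1$ gives $g_0=1$, so even triangular faces are lost.

### What is new

The proof below dispenses with the extension theorem and the quotient criterion, and replaces the recursive construction by the single formula (1). It uses retractions, as in [1, 8], but only onto initial segments of the generating string of length at least $k$. The point is that these retractions already force the intersection condition, and they leave the $k$-faces intact. The size bounds of Section 4 are a by-product and, to my knowledge, are also new.

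Formula (1) is a *mix* of $G$ with some of its own subgroups. For regular polytopes, such mixes were studied by McMullen and Schulte [5]. The passage from groups to polytopes uses the standard flag action [3, 6], and we prove what we need about it.

The proof of (a) uses no outside result. The proof of (b) uses only the basic correspondence between regular polytopes and string C-groups, which [7] also uses.

## 2. The construction, and the proof of (a)

Let $G=\langle g_0,\dots,g_{n-1}\rangle$ be an sggi. Fix $k$ with $0\le k\le n$ such that $G_{<k}$ is a string C-group. The choice $k=0$ is always allowed.

In the direct power of $G$ consisting of all tuples $(x_k,\dots,x_n)$, define $r_0,\dots,r_{n-1}$ by
$$
(r_i)_m=\begin{cases} g_i&\text{if } i<m,\\ 1&\text{if } i\ge m,\end{cases}
\qquad\text{and put}\qquad \Gamma=\langle r_0,\dots,r_{n-1}\rangle. \tag{1}
$$
For example, if $n=4$ and $k=2$, then
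$$r_0=(g_0,g_0,g_0),\quad r_1=(g_1,g_1,g_1),\quad r_2=(1,g_2,g_2),\quad r_3=(1,1,g_3).$$

**Proposition.** *The group $\Gamma$ is a string C-group that covers $G$, and $\Gamma_{<k}\cong G_{<k}$. If $G$ is finite, so is $\Gamma$.*

*Proof.* The relations of an sggi hold in each coordinate, and the last coordinate of $r_i$ is $g_i$. So $\Gamma$ is an sggi covering $G$, and it is finite if $G$ is. For $i<k$ we have $r_i=(g_i,\dots,g_i)$, so $\Gamma_{<k}\cong G_{<k}$.

We show by induction that $\Gamma_{<m}$ satisfies the intersection condition for $m=k,\dots,n$. For $m=k$ this is the hypothesis. Assume it for some $m$ with $k\le m<n$. The endomorphism
$$\pi(x_k,\dots,x_n)=(x_k,\dots,x_{m-1},x_m,x_m,\dots,x_m)$$
of the direct power fixes $r_i$ for $i<m$ and sends $r_m$ to $1$.

Let $I,J\subseteq\{0,\dots,m\}$ and $x\in\Gamma_I\cap\Gamma_J$. We must show that $x\in\Gamma_{I\cap J}$. Let $s\le m$ be the largest integer not in $I\cap J$, possibly $s=-1$. By symmetry, assume $s\notin I$, and put $I'=\{i\in I:i<s\}$. Generators with index below $s$ commute with those with index above $s$, so
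$$x=uv,\qquad u\in\Gamma_{I'},\qquad v\in\langle r_{s+1},\dots,r_m\rangle\subseteq\Gamma_{I\cap J}.$$
Then $u=xv^{-1}\in\Gamma_J$. Since $\pi$ fixes $\Gamma_{I'}$ pointwise, we get $u=\pi(u)\in\Gamma_{J\setminus\{m\}}$. The induction hypothesis, applied to $I'$ and $J\setminus\{m\}$, gives $u\in\Gamma_{I\cap J}$. Hence $x=uv\in\Gamma_{I\cap J}$. ∎

Taking $k=0$ proves part (a).

## 3. The proof of (b)

We recall the standard correspondence [4, Sections 2B and 2E].

> A string C-group $\Gamma=\langle r_0,\dots,r_{n-1}\rangle$ defines a regular $n$-polytope $\mathcal P(\Gamma)$, and every regular polytope is isomorphic to one of this form. The $j$-faces are the cosets $\Gamma^{(j)}x$, where $\Gamma^{(j)}=\langle r_i:i\ne j\rangle$. Two faces are incident exactly when the cosets meet. The map $x\mapsto\Phi_x=(\Gamma^{(j)}x)_j$ is a bijection from $\Gamma$ to the set of flags, and the flag $i$-adjacent to $\Phi_x$ is $\Phi_{r_ix}$. The $k$-faces are isomorphic to $\mathcal P(\Gamma_{<k})$.

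Let $\mathcal Q$ be a finite $n$-polytope whose $k$-faces are all isomorphic to the regular polytope $\mathcal K=\mathcal P(\Delta)$. This hypothesis always holds for $k=0$, so we are proving both assertions of (b) at once.

Let $g_i$ be the involution that sends each flag of $\mathcal Q$ to its $i$-adjacent flag, with permutations acting on the left. It changes only the $i$-face, in a way determined by the faces of ranks $i-1$, $i$ and $i+1$. Hence the *monodromy group* $G=\langle g_0,\dots,g_{n-1}\rangle$ is a finite sggi.

**The faces.** A word in $g_0,\dots,g_{k-1}$ changes only the faces of rank less than $k$ in a flag. It acts on them as the same word acts on the flags of that flag's $k$-face, which is a copy of $\mathcal K$. On the flags of $\mathcal K$, this action is left multiplication by the corresponding word in $\Delta$. So the word is trivial in $G$ exactly when it is trivial in $\Delta$. That is, $G_{<k}\cong\Delta$.

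The Proposition now gives a finite string C-group $\Gamma$ covering $G$, with $\Gamma_{<k}\cong\Delta$. Thus $\mathcal R=\mathcal P(\Gamma)$ is a finite regular $n$-polytope whose $k$-faces are isomorphic to $\mathcal K$.

**The covering.** Let $\Gamma$ act on the flags of $\mathcal Q$ through $G$. Fix a flag $\Psi$ of $\mathcal Q$, and define $\eta:\mathcal R\to\mathcal Q$ by
$$\eta(\Gamma^{(j)}x)=\text{the $j$-face of }x\Psi .$$
This is well defined, because $r_i$ does not change the $j$-face of any flag when $i\neq j$. The map preserves rank and sends the flag $\Phi_x$ to the flag $x\Psi$, so it preserves order. It sends the $i$-adjacent flags $\Phi_x,\Phi_{r_ix}$ to the $i$-adjacent flags $x\Psi,\ g_i(x\Psi)$. It is onto because $\mathcal Q$ is flag-connected. So $\eta$ is a covering, and the Theorem is proved. ∎

## 4. The size of the cover

This section is not needed for the Theorem.

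**Corollary.** *Let $G$ be a finite sggi of rank $n\ge1$, and let $\Gamma$ be given by (1).*

1. *The order of $\Gamma$ divides $\prod_{m=k}^{n}|G_{<m}|$, and hence divides $|G|^{\,n-k+1}$.*
2. *If $g_{i-1}g_i$ has order $p_i$, then $r_{i-1}r_i$ has order $p_i$ for $i<k$ and order $\operatorname{lcm}(2,p_i)$ for $i\ge k$.*
3. *If $G$ is the monodromy group of a polytope $\mathcal Q$ with $f$ flags, then the cover $\mathcal R=\mathcal P(\Gamma)$ has at most $(f!)^3$ flags.*

*Proof.* For the first claim, note that $\Gamma$ is a subgroup of $G_{<k}\times\dots\times G_{<n}$.

For the second, the $m$-th coordinate of $r_{i-1}r_i$ is $1$ if $m<i$, is $g_{i-1}$ if $m=i$, and is $g_{i-1}g_i$ if $m>i$. Here $m$ runs from $k$ to $n$.

For the third, let $f_m$ be the number of chains $F_0<\dots<F_m$ in $\mathcal Q$ with $F_j$ of rank $j$. The group $G_{<m}$ acts on these chains. It acts faithfully, because it does not change the other faces of a flag. So $|G_{<m}|\le f_m!$.

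We have $f_n=f_{n-1}=f$. For $m\le n-2$, each $m$-face lies in at least two $(m+1)$-faces, so $f_m\le f_{m+1}/2$. Therefore $f_0+\dots+f_{n-2}<f$, and the number of flags of $\mathcal R$ is
$$|\Gamma|\le\prod_{m=0}^n f_m!\le (f_0+\dots+f_{n-2})!\,(f!)^2\le (f!)^3. \qquad ∎$$

By comparison, each step of the construction in [7] starts from a regular polytope with group $H$ and with $a$ facets. It produces one whose facet subgroup is $H$ and whose group maps onto $C_2^{\,a}\rtimes H$. The new polytope therefore has at least $2^a$ facets. After $t$ steps, the size is at least a tower of twos of height $t$.

**Example.** Let $\mathcal Q$ be the pyramid over the toroid $\{4,4\}_{(3,0)}$. According to the computation in [7], its monodromy group $G$ has type $\{12,12,12\}$ and order $2^{12}\cdot3^{11}\cdot5$, and it fails the intersection condition. The subgroup $G_{<3}$ is a string C-group of order $2^{12}\cdot 3^3$, whose polyhedron has $4608$ facets. The cover constructed in [7] therefore has at least $2^{4620}\cdot3^3$ flags.

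Formula (1) with $k=3$ gives
$$\Gamma=\big\langle (g_0,g_0),\,(g_1,g_1),\,(g_2,g_2),\,(1,g_3)\big\rangle .$$
This is the group of a regular cover of $\mathcal Q$ with the same type and the same facets as the cover in [7]. Its number of flags divides $2^{24}\cdot3^{14}\cdot5$.
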